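\documentclass[leqno,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{times,fullpage,hyperref}

\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
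\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\PL}{\mathrm{PreLie}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\CycLie}{\mathrm{CycLie}}

\begin{document}

\title{Operads sharing a suboperad:\\ Koszulness and the Nielsen--Schreier property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the operad obtained by gluing several operads along a common suboperad over which each of them is a free left module. We describe it by alternating trees and prove that it is Koszul when the pieces are, which answers a question of Laubie. To decide when it has the Nielsen--Schreier property, we prove a conjecture of Dotsenko and Umirbaev: in characteristic zero, subalgebras of free algebras are free if and only if the universal multiplicative enveloping algebras of free algebras are free. It follows that gluing along the Lie operad preserves this property.
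\end{abstract}

\section*{Introduction}

Two of the first theorems of combinatorial group theory are the normal form for amalgamated products and the freeness of subgroups of free groups. Both have linear counterparts. An amalgamated product of associative algebras has a normal form when the factors are free modules over the common subalgebra \cite{Cohn}, and subalgebras of free Lie algebras are free \cite{Shirshov,Witt}. An operad is said to have the \emph{Nielsen--Schreier property} if all subalgebras of its free algebras are free.

\paragraph{}
The two themes meet in the work of Laubie \cite{Laubie} on algebras with $n$ pre-Lie products having the same commutator. Their operad is the fibered coproduct $\bigvee_\Lie^n\PL$. Laubie proves that it is Koszul, that it has the Nielsen--Schreier property, and that it is free on the left and on the right over $\bigvee_\Lie^{n-1}\PL$. His proofs use Greg trees and explicit Gr\"obner bases. He also notes that fibered coproducts of Koszul operads need not be Koszul, as $\bigvee^2_\Lie\mathrm{Ass}$ shows, and he leaves open whether they are Koszul when the factors are free left modules over the common suboperad \cite[last remark of Section 5]{Laubie}. We show that they are.

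\paragraph{}
For the Nielsen--Schreier property, we first need a criterion that can be tested on an arbitrary fibered coproduct. Write $U(A)$ for the universal multiplicative enveloping algebra of an algebra $A$. Umirbaev \cite{Um} characterized the property by two conditions on free algebras $A$: the associative algebra $U(A)$ is free, and it is a free right $U(H)$-module for every homogeneous subalgebra $H$. Dotsenko and Umirbaev \cite[Theorem 4.1]{DU} found a sufficient criterion involving two Gr\"obner bases, which is the one applied in \cite{Laubie}. They conjectured that Umirbaev's first condition alone is enough \cite[Conjecture 4.8]{DU}. Recently, Dotsenko and Zhakhayev \cite{DZ} showed that the Gr\"obner criterion is not necessary, by means of new examples supporting the conjecture. We prove the conjecture.

\paragraph{Organization of the paper}
Section \ref{s:recall} fixes conventions: the characteristic is zero, and operads and their morphisms are weight graded. Let $\P_i$ be operads which are free left modules over a common suboperad $\R$, and let $\M=\bigvee_\R\P_i$ be their fibered coproduct. In Section \ref{s:trees}, we show that:
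\begin{Theorem*}[\ref{t:normal} and \ref{c:sub}]
The operad $\M$ is a free left module over $\R$ and over the fibered coproduct of any subfamily, with explicit species of trees as generators.
\end{Theorem*}
In Section \ref{s:koszul}, we compute the bar homology of $\M$ and deduce that:
\begin{Theorem*}[\ref{t:koszul}]
Assume that $\R$ is Koszul. Then $\M$ is Koszul if and only if all the $\P_i$ are.
\end{Theorem*}
Section \ref{s:ns} depends only on Section \ref{s:recall}, and settles the conjecture:
\begin{Theorem*}[\ref{t:ns}]
An operad has the Nielsen--Schreier property if and only if $U(A)$ is a free associative algebra for every free algebra $A$.
\end{Theorem*}
In Section \ref{s:nscop}, we combine these results into a necessary and sufficient condition for $\M$ to have the Nielsen--Schreier property. The property can be lost for a general $\R$, but:
\begin{Theorem*}[\ref{t:lie}]
For $\R=\Lie$, the operad $\M$ has the Nielsen--Schreier property if and only if all the $\P_i$ have it.
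\end{Theorem*}
Thus the Koszulness, left freeness and Nielsen--Schreier theorems of \cite{Laubie} for $\bigvee_\Lie^n\PL$ follow from the same three properties of $\PL$, and hold for any family of operads having these properties. Right freeness does not pass to fibered coproducts in general (Remark \ref{r:right}), and we prove no general theorem about it. In Section \ref{s:gen}, we return to pre-Lie products and compute the species of generators on both sides. The right generators were asked for at the end of \cite{Laubie}.

\section{Recollections on operads and enveloping algebras}\label{s:recall}

We work over a field $\kk$ of characteristic $0$, with \cite{LV} and \cite{BD} as references for operads and Gr\"obner bases. Species are linear and carry a \emph{weight} grading by $\N$. We write $\circ$ for their composition, $\I$ for its unit, and $\F$ for the free operad functor.

Every operad $\P$ vanishes in arity $0$ and has the form $\I\oplus\bar\P$, where $\bar\P$ is the part of positive weight. Morphisms of operads preserve weights. This covers three cases of interest:
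\begin{itemize}
\item all operads with $\P(0)=0$ and $\P(1)=\kk$, the weight being the arity minus one;
\item quadratic operads, with generators of weight one (this is our grading of $\Lie$);
\item connected graded associative algebras, seen as operads concentrated in arity one.
\end{itemize}
A species $\X$ is \emph{of finite type} if it is finite-dimensional in each arity and weight. We then put $f_\X(t)=\sum_{n,w}\dim\X(n)_{(w)}\,q^wt^n/n!$. Inverses of series are taken for composition in $t$.

\paragraph{Free algebras and modules}
For a $\P$-algebra $H$, let $\bar\P H\subset H$ be the span of the values of the operations of $\bar\P$. If $H$ is weight graded, a \emph{minimal generating space} is a graded complement $Y$ of $\bar\P H$. By induction on the weight, the morphism $\P(Y)\to H$ is onto.

\begin{Lemma}\label{l:min}
If a weight graded algebra $H$ is free as an ungraded algebra, then $\P(Y)\to H$ is bijective for every minimal generating space $Y$.
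\end{Lemma}
\begin{proof}
Filter any algebra $G$ by the spans of the values of operations of weight at least $m$. The natural map $\P(G/\bar\P G)\to\mathrm{gr}\,G$ is bijective when $G$ is free. So $\P(Y)\to H$ induces a bijection of associated graded algebras. The filtration of $\P(Y)$ is separated, so the morphism is injective.
\end{proof}

A left $\P$-module is a $\P$-algebra in species, and the same statements hold for left modules. Given a morphism $\R\to\P$, we call $\P$ \emph{left free} over $\R$ if it is a free left $\R$-module. Equivalently, there is a graded subspecies $\X\subset\bar\P$ such that composition $\R\circ(\I\oplus\X)\to\P$ is bijective. In that case $\R$ is a suboperad of $\P$.

\paragraph{Bar homology}
Let $\B\P$ be the bar construction of $\P$, and let $\Ho_n(\P)$ be its homology in degree $n$, the degree being the number of vertices. The degree $n$ part of $\B\P$ lives in weights at least $n$. The operad $\P$ is Koszul exactly when each $\Ho_n(\P)$ is concentrated in weight $n$. It is then quadratic, and $\Ho(\P)$ is its Koszul dual cooperad \cite[Chapter 7]{LV}. For $\R\subset\P$, we write $\Ho_n(\P,\R)$ for the homology of $\B\P/\B\R$.

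Let $\tau$ be the universal twisting morphism. Any left $\P$-module $\cL$ gives a complex $\B\P\circ_\tau\cL$, whose homology in degree $0$ is $\cL/\bar\P\cL$. We use two facts from \cite[Sections 6.5 and 6.6]{LV}.
\begin{itemize}
\item[(B1)] The homology of $\B\P\circ_\tau\P$ is $\I$. Hence that of $\B\P\circ_\tau(\P\circ\V)$ is $\V$, in degree $0$.
\item[(B2)] Let $\cC\subset\B\P$ be a weight graded dg subcooperad. If the homology of $\cC\circ_\tau\P$ is $\I$, then the inclusion of $\cC$ is a quasi-isomorphism.
\end{itemize}
For a connected graded associative algebra $U$, we have $\Ho_n(U)=\Tor^U_n(\kk,\kk)$, and $\Ho_1(U)=\bar U/\bar U^2$. The following are equivalent: $U$ is a free associative algebra; $\bar U$ is a free left $U$-module; $\Tor_2^U$ vanishes identically; $\Ho_2(U)=0$. See \cite[Chapter 1]{PP}.

\paragraph{Enveloping algebras}
A module over a $\P$-algebra $A$ is a vector space $N$ together with a $\P$-algebra structure on $A\oplus N$ for which $A$ is a subalgebra and $N$ is a square-zero ideal. These are the left modules over the \emph{universal multiplicative enveloping algebra} $U_\P(A)$, which is spanned by the operators $p(a_1,\dots,a_n,-)$ with $p\in\P$ and $a_j\in A$. If $A$ is weight graded, then $U_\P(A)$ is connected graded, and its augmentation ideal is spanned by the operators with $p\in\bar\P$. For a free algebra $F=\P(Y)$ and any vector space $Z$,
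\begin{equation}\label{e:lin}
\text{the part of $\P(Y\oplus Z)$ linear in $Z$ is the free left module } U_\P(F)\otimes Z.
\end{equation}

\section{Alternating trees and the fibered coproduct}\label{s:trees}

Let $S$ be a finite non-empty set of \emph{colors}. For $i\in S$, let $\P_i=\R\circ(\I\oplus\X_i)$ be an operad which is left free over $\R$. Let $\M=\bigvee_\R\P_i$ be the colimit of the morphisms $\R\to\P_i$. We keep this notation in Sections \ref{s:koszul} and \ref{s:nscop}.

\begin{Definition}
An \emph{alternating tree} is a rooted tree with labeled leaves whose internal vertices are colored by $S$, adjacent vertices having different colors. Each vertex of color $i$ is decorated linearly by an element of $\X_i$. Let $\W$ be the species spanned by alternating trees, including the trivial tree. Let $\W_i$ be spanned by the trees whose root has color $i$, and $\V_i$ by all the others.
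\end{Definition}

Removing the root gives
\begin{equation}\label{e:W}
\W=\I\oplus\bigoplus_{i\in S}\W_i,\qquad \W_i=\X_i\circ\V_i,\qquad \W=\V_i\oplus\W_i=(\I\oplus\X_i)\circ\V_i .
\end{equation}
The next proof adapts van der Waerden's method \cite{vdW}, in which the factors are made to act on the expected normal forms.

\begin{Theorem}\label{t:normal}
Composition in $\M$ gives an isomorphism of left $\R$-modules $\R\circ\W\simeq\M$ and, for each $i$, an isomorphism of left $\P_i$-modules $\P_i\circ\V_i\simeq\M$.
\end{Theorem}
\begin{proof}
Let $\cN=\R\circ\W$. By \eqref{e:W}, we have an isomorphism of left $\R$-modules
\[\cN=\R\circ(\I\oplus\X_i)\circ\V_i\simeq\P_i\circ\V_i .\]
It gives $\cN$ a left $\P_i$-module structure extending its $\R$-module structure. A left module structure is a morphism to the endomorphism operad of $\cN$. By the universal property of $\M$, these structures therefore come from a left $\M$-module structure.

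Let $b:\cN\to\M$ be given by composition. By associativity, $b$ is also the composition map $\P_i\circ\V_i\to\M$. So it is a morphism of left $\P_i$-modules for each $i$, hence of left $\M$-modules. Let $a:\M\to\cN$ be the morphism of left $\M$-modules sending the unit to the trivial tree. Then $ba$ fixes the unit, so it is the identity.

It remains to see that $a$ is onto. A non-trivial alternating tree with root decorated by $x\in\X_i$ is obtained by letting $x$ act on smaller trees, which lie in $\V_i$. By induction, the image of $a$ contains $\W$. Being an $\R$-submodule, it is all of $\cN$.
\end{proof}

\begin{Corollary}\label{c:sub}
For $T\subset S$, let $\M_T$ be the fibered coproduct of the $\P_i$ with $i\in T$, and put $\M_\emptyset=\R$. Let $\V_T$ be spanned by the trivial tree and the alternating trees whose root color is not in $T$. Then $\M\simeq\M_T\circ\V_T$ as a left $\M_T$-module.
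\end{Corollary}
\begin{proof}
Let $\W^T$ be spanned by the alternating trees colored by $T$. Cutting off the largest subtree which contains the root and is colored by $T$ (it may be trivial) gives $\W=\W^T\circ\V_T$. Apply Theorem \ref{t:normal} to $\M$ and to $\M_T$.
\end{proof}

\begin{Corollary}
If the $\P_i$ are of finite type, then $f_\M^{-1}-f_\R^{-1}=\sum_{i}(f_{\P_i}^{-1}-f_\R^{-1})$.
\end{Corollary}
\begin{proof}
By \eqref{e:W}, we have $t-f_\W=\sum_i(f_{\V_i}-f_\W)$. Substitute $f_\W=f_\R^{-1}\circ f_\M$ and $f_{\V_i}=f_{\P_i}^{-1}\circ f_\M$.
\end{proof}

For two copies of $\PL$ over $\Lie$, and $q=1$, this gives $f_\M^{-1}=2te^{-t}-(1-e^{-t})$. This is the inverse of the series of rooted Greg trees, in agreement with \cite{Laubie}.

\section{Bar homology and Koszulness}\label{s:koszul}

The following Mayer--Vietoris property is classical for rings, see \cite{Dicks}. For operads, we obtain it by reading $\M$ as a free left module in $|S|+1$ different ways.

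\begin{Theorem}\label{t:mv}
The natural map $\bigoplus_{i\in S}\Ho_n(\P_i,\R)\to\Ho_n(\M,\R)$ is bijective for all $n$.
\end{Theorem}
\begin{proof}
By Theorem \ref{t:normal}, the $\P_i$ embed in $\M$, and the sum of the $\P_i/\R$ in $\M/\R$ is direct. Choose a complement of $\bar\R$ in each $\bar\P_i$. The trees of $\B\P_i$ with at least one vertex decorated by this complement span a complement of $\B\R$. Hence the dg subcooperad $\cC=\sum_i\B\P_i$ of $\B\M$ satisfies $\cC/\B\R=\bigoplus_i\B\P_i/\B\R$. It suffices to prove that $\cC\to\B\M$ is a quasi-isomorphism. By (B2), we have to show that the homology of $\cC\circ_\tau\M$ is $\I$.

Let $D_i$ be the quotient of $\B\P_i\circ_\tau\M$ by $\B\R\circ_\tau\M$. The functor $-\circ\M$ is exact, so we have an exact sequence of complexes
\begin{equation}\label{e:ses}
0\to\B\R\circ_\tau\M\to\cC\circ_\tau\M\to\bigoplus_{i\in S}D_i\to0 .
\end{equation}
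By (B1) and Theorem \ref{t:normal}, the homologies of $\B\R\circ_\tau\M$ and $\B\P_i\circ_\tau\M$ are $\W$ and $\V_i$, both in degree $0$. The map between them is the quotient map $\M/\bar\R\M\to\M/\bar\P_i\M$, which is the projection $\V_i\oplus\W_i\to\V_i$. Therefore the homology of $D_i$ is $\W_i$, in degree $1$, and its connecting map is the inclusion $\W_i\to\W$.

By naturality, the connecting map of \eqref{e:ses} is the inclusion $\bigoplus_i\W_i\to\W$. It is injective with cokernel $\I$, as required.
\end{proof}

\begin{Theorem}\label{t:koszul}
\begin{enumerate}
\item Assume that $\R$ is Koszul. Then $\M$ is Koszul if and only if all the $\P_i$ are. In that case $\Ho(\M)$ is the sum of the cooperads $\Ho(\P_i)$ amalgamated along $\Ho(\R)$. For finitely generated operads, the Koszul dual $\M^!$ is thus the fiber product of the $\P_i^!$ over $\R^!$.
\item Assume that all the $\P_i$ are Koszul and $|S|\geq2$. Then $\M$ is Koszul if and only if each $\Ho_n(\R)$ is concentrated in weights $n$ and $n+1$.
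\end{enumerate}
\end{Theorem}
\begin{proof}
For $\P=\P_i$ or $\P=\M$, consider the exact sequence
\[\Ho_n(\R)\to\Ho_n(\P)\to\Ho_n(\P,\R)\to\Ho_{n-1}(\R)\to\Ho_{n-1}(\P).\]

(1) In a weight $w>n$, both groups of $\R$ vanish, so $\Ho_n(\P)=\Ho_n(\P,\R)$. Theorem \ref{t:mv} gives $\Ho_n(\M)=\bigoplus_i\Ho_n(\P_i)$ in that weight, which proves the equivalence. In weight $n$, the first arrow is injective because there are no boundaries, and $\Ho_{n-1}(\R)$ vanishes. Theorem \ref{t:mv} then gives $\Ho_n(\M)/\Ho_n(\R)=\bigoplus_i\Ho_n(\P_i)/\Ho_n(\R)$. This is the second assertion, and the third is its dual.

(2) Work in a weight $w>n$. Then $\Ho_n(\P_i,\R)=\Ho_{n-1}(\R)$. The map $\Ho_n(\R)\to\Ho_n(\M)$ is zero, since it factors through $\Ho_n(\P_i)$. By Theorem \ref{t:mv}, $\Ho_n(\M)$ is the kernel of the sum map $\Ho_{n-1}(\R)^{\oplus S}\to\Ho_{n-1}(\R)$. This kernel vanishes exactly when $\Ho_{n-1}(\R)$ does.
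\end{proof}

\begin{Example}
The operad $\PL$ is Koszul \cite{CL} and left free over $\Lie$ \cite{Chapoton}. So $\bigvee^n_\Lie\PL$ is Koszul, and its dual is the fiber product of $n$ copies of $\mathrm{Perm}$ over $\Com$. The Poisson and Zinbiel operads are Koszul and left free over $\Com$. So any number of Poisson and Zinbiel structures sharing their commutative product are governed by a Koszul operad. The cases of two structures of the same kind are noted in \cite{Laubie}.
\end{Example}

In Theorem \ref{t:mv}, left freeness cannot be weakened even for one factor. Let $y$ be a binary operation of weight one without symmetry, and let $\Q$ be the quotient of the coproduct $\R\vee\F(y)$ by the relations $y\circ_1r=y\circ_2r=0$ for $r\in\bar\R$. Then $\Q=\R\circ\F(y)$ is left free over $\R$.

\begin{Proposition}
Let $\R\subset\P$ be operads of finite type. The conclusion of Theorem \ref{t:mv} holds for $\P\vee_\R\Q$ if and only if $\P$ is left free over $\R$.
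\end{Proposition}
\begin{proof}
One direction is Theorem \ref{t:mv}. Conversely, assume that its conclusion holds for $\M=\P\vee_\R\Q$. Refine all series by a variable $u$ counting occurrences of $y$. The Euler characteristic of the bar construction of an operad is the inverse of its series, so
\[f_\M^{-1}=f_\P^{-1}+f_\Q^{-1}-f_\R^{-1}=f_\P^{-1}-uq\,(f_\R^{-1})^2 .\]
Hence the coefficient of $u$ in $f_\M$ is $qf_\P'\cdot(f_\R^{-1}\circ f_\P)^2$.

On the other hand, the part of $\P\vee\F(y)$ linear in $y$ consists of the tensors $p(\dots,y(p',p''))$ with $p,p',p''\in\P$. The relations of $\M$ say exactly that $p'$ and $p''$ are taken in $\Z=\P/\bar\R\P$. So this coefficient is also $qf_\P'\cdot f_\Z^2$. Both $f_\Z$ and $f_\R^{-1}\circ f_\P$ reduce to $t$ at $q=0$, so they are equal. The surjection $\R\circ\Z\to\P$ given by a minimal generating space is then bijective, by equality of dimensions.
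\end{proof}

\section{A criterion for the Nielsen--Schreier property}\label{s:ns}

In this section $\P$ is any operad as in Section \ref{s:recall}, and we write $U$ for $U_\P$. Infinitely many generating operations are allowed, as are unary operations of positive weight.

\begin{Theorem}\label{t:ns}
The operad $\P$ has the Nielsen--Schreier property if and only if $U(A)$ is a free associative algebra for every free $\P$-algebra $A$.
\end{Theorem}

Let $H$ be a subalgebra of a free algebra $A$ with $U(A)$ free. An argument of Umirbaev \cite[Lemma 5]{Um}, also used in \cite{DZ}, proves that $H$ is free once $U(A)$ is known to be a free \emph{left} $U(H)$-module. In \cite{DZ}, this last fact is checked by a computation in the variety at hand. Our observation is that it is itself a Nielsen--Schreier statement, in a free algebra with one more generator. If that generator is given degree zero, the statement is only needed in lower degrees, and we can argue by induction.

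We therefore use \emph{bigraded} spaces, with a degree and a weight, both in $\N$. The operations of $\P$ have degree $0$. We write $X_0$ and $X_{>0}$ for the parts of $X$ of degree zero and of positive degree.

\begin{Definition}
An \emph{admissible triple} $(X,H,Y)$ consists of a bigraded space $X$, a bigraded subalgebra $H$ of $A=\P(X)$ containing $A_0$, and a bigraded minimal generating space $Y$ of $H$. We put $F=\P(Y)$ and denote by $\pi:F\to H$ the canonical surjection. For $d\geq0$, let $(\mathrm S_d)$ be the statement that, for \emph{every} admissible triple, $\pi$ is bijective in degrees at most $d$.
\end{Definition}

The space $Y_0$ is a minimal generating space of $H_0=\P(X_0)$. So $(\mathrm S_0)$ holds by Lemma \ref{l:min}.

\begin{Lemma}\label{l:z}
Assume $(\mathrm S_{d-1})$. For every admissible triple, there are a bigraded space $Z$ and a morphism of bigraded left $U(F)$-modules $U(F)\otimes Z\to U(A)$ which is bijective in degrees less than $d$.
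\end{Lemma}
\begin{proof}
Let $X'=X\oplus\kk z$, where $z$ has degree $0$ and weight $0$, and let $A'=\P(X')$. Grade $A'$ also by the number of occurrences of $z$, written as a superscript. Then $A'^{[0]}=A$ and $A'^{[1]}=U(A)z$. Put
\[H'=H\oplus\bigoplus_{m\geq1}A'^{[m]} .\]
This is the preimage of $H$ under the morphism $A'\to A$ which kills $z$. So it is a subalgebra, and it contains $A'_0$. Since $(\bar\P H')^{[0]}=\bar\P H$, we can choose a minimal generating space $Y'$ of $H'$ which is homogeneous for the three gradings and satisfies $Y'^{[0]}=Y$.

The triple $(X',H',Y')$ is admissible, so $\P(Y')\to H'$ is bijective in degrees less than $d$. Restrict this map to the components with one occurrence of $z$. By \eqref{e:lin}, we obtain a morphism of left $U(F)$-modules $U(F)\otimes Y'^{[1]}\to U(A)z$, bijective in degrees less than $d$.
\end{proof}

The next lemma is Umirbaev's argument, truncated at degree $d$.

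\begin{Lemma}\label{l:euler}
Assume that the enveloping algebras of free algebras are free. Then $(\mathrm S_{d-1})$ implies $(\mathrm S_d)$, for every $d\geq1$.
\end{Lemma}
\begin{proof}
Fix an admissible triple. Let $\Omega_A=U(A)\otimes X_{>0}$. Let $D_A:A\to\Omega_A$ be the derivation which vanishes on $X_0$ and sends $x\in X_{>0}$ to $1\otimes x$. Let $\varepsilon_A:\Omega_A\to A$ be the $U(A)$-linear map sending $1\otimes x$ to $\deg(x)x$. For homogeneous $a\in A$ we have Euler's formula
\begin{equation}\label{e:euler}
\varepsilon_AD_A(a)=\deg(a)\,a,
\end{equation}
because both sides are derivations and they agree on $X$. Define $\Omega_F=U(F)\otimes Y_{>0}$, $D_F$ and $\varepsilon_F$ in the same way. Let $U(F)$ act on $\Omega_A$ through $\pi$, and consider the morphism of left $U(F)$-modules
\[\varphi:\Omega_F\to\Omega_A,\qquad u\otimes y\mapsto u\cdot D_A(y).\]
The derivations $\varphi D_F$ and $D_A\pi$ agree on $Y_{>0}$ and vanish on $Y_0$, so they are equal. Let $K$ and $N$ be the kernel and the image of $\varphi$, and let $J$ be the augmentation ideal of $U(F)$. All Tor groups below are taken over $U(F)$.

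\emph{The map $K/JK\to\Omega_F/J\Omega_F=Y_{>0}$ is injective in degrees at most $d$.} The space $X_{>0}$ lives in positive degrees. So Lemma \ref{l:z} gives a morphism from a free $U(F)$-module to $\Omega_A$ which is bijective in degrees at most $d$. The part of degree at most $d$ of the bar complex $J^{\otimes\bullet}\otimes\Omega_A$ involves $\Omega_A$ only in these degrees. Hence $\Tor_1(\kk,\Omega_A)$ vanishes in degrees at most $d$. Since $U(F)$ is free, $\Tor_2(\kk,\Omega_A/N)=0$. The claim now follows from the exact sequences
\begin{gather*}
\Tor_2(\kk,\Omega_A/N)\to\Tor_1(\kk,N)\to\Tor_1(\kk,\Omega_A),\\
\Tor_1(\kk,N)\to K/JK\to\Omega_F/J\Omega_F .
\end{gather*}

\emph{The same map is zero.} Write a homogeneous element $\kappa\in K$ of degree $e\geq1$ as
\[\kappa=1\otimes y+\sum_ju_j\otimes y_j,\]
with $u_j\in J$ and with $y,y_j\in Y_{>0}$ homogeneous. By \eqref{e:euler},
\[0=\varepsilon_A\varphi(\kappa)=e\,y+\sum_j\deg(y_j)\,u_j\cdot y_j .\]
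Each $u_j\cdot y_j$ lies in $\bar\P H$. Therefore $y\in Y\cap\bar\P H=0$, as claimed.

It follows that $K=JK$ in degrees at most $d$. Since $J$ has positive weights, induction on the weight gives $K=0$ in these degrees. Finally, let $r\in F$ have degree $d$ and satisfy $\pi(r)=0$. Then $\varphi D_F(r)=0$, so $D_F(r)=0$. Euler's formula in $F$ gives $d\,r=0$, and so $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ns}]
Assume that the enveloping algebras of free algebras are free. By Lemma \ref{l:euler}, $\pi$ is bijective for every admissible triple.

Let $G$ be any subalgebra of a free algebra $A=\P(X)$. Put $X$ in degree $1$ and weight $0$, so that $A_0=0$. Order the bidegrees lexicographically; this is a well-order compatible with addition. The top components of the elements of $G$ span a bigraded subalgebra $H$, and each non-zero homogeneous element of $H$ is such a top component. Choose a bigraded minimal generating space $Y$ of $H$, and lift a homogeneous basis of $Y$ to elements of $G$ with these top components. This defines a morphism $\psi:\P(Y)\to G$. If $r\neq0$ has top component $\hat r$, then $\pi(\hat r)$ is non-zero and is the top component of $\psi(r)$. So $\psi$ is injective. Since $\pi$ is onto, induction on the top bidegree shows that $\psi$ is onto. Thus $G$ is free.

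The converse is due to Umirbaev \cite{Um}; we give a proof valid in our setting. Let $A=\P(X)$ and $A'=\P(X\oplus\kk z)$, with generators of weight $0$, and let $J$ be the augmentation ideal of $U(A)$. The subspace
\[A\oplus Jz\oplus\bigoplus_{m\geq2}A'^{[m]}\]
contains $\bar\P A'$, so it is a subalgebra, and it is free by assumption. Choose a minimal generating space $Y'$ of it which is homogeneous in $z$, with $Y'^{[0]}=X$. Lemma \ref{l:min} and \eqref{e:lin} give $Jz\simeq U(A)\otimes Y'^{[1]}$. So $J$ is a free left module, and $U(A)$ is a free associative algebra.
\end{proof}

In particular, of the two Gr\"obner conditions in \cite[Theorem 4.1]{DU}, the second can be dropped, and the first becomes a characterization.

\begin{Corollary}\label{c:gb}
Let $\P$ satisfy $\P(1)=\kk$ and have finitely many generators in each arity. Consider its reduced Gr\"obner basis for the reverse graded path-lexicographic order. Then $\P$ has the Nielsen--Schreier property if and only if, in every leading term, the smallest leaf is a child of the root.
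\end{Corollary}
\begin{proof}
By \cite[Lemma 4.2]{DU}, this condition on leading terms is equivalent to the freeness of the enveloping algebras of free algebras.
\end{proof}

\begin{Remark}
The assumption on the characteristic cannot be removed. In characteristic $2$, algebras over the operad $\Lie$ are the commutative algebras satisfying the Jacobi identity. The enveloping algebra of the free algebra on $X$ is still the tensor algebra on $X$. But the free algebra on one generator has basis $x$, $[x,x]$, so its one-dimensional subalgebra spanned by $[x,x]$ is not free.
\end{Remark}

\section{The Nielsen--Schreier property of fibered coproducts}\label{s:nscop}

Theorem \ref{t:ns} reduces our question to one about associative algebras. These are operads concentrated in arity one, so Theorem \ref{t:mv} applies to them.

\begin{Lemma}\label{l:Ufree}
Let $\P$ be left free over $\R$, and let $A$ be a free $\P$-algebra. Then $U_\P(A)$ is a free left $U_\R(A)$-module.
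\end{Lemma}
\begin{proof}
Write $\P=\R\circ\Y$ and $A=\P(X)=\R(\Y(X))$. Then $\P(X\oplus\kk z)$ is the free $\R$-algebra on $\Y(X\oplus\kk z)$. Let $Z$ be the part of $\Y(X\oplus\kk z)$ linear in $z$. By \eqref{e:lin}, we have $U_\P(A)z=U_\R(A)\otimes Z$.
\end{proof}

The next statement is a left module counterpart of the descent along PBW pairs of Mikhalev and Shestakov \cite{MS}.

\begin{Proposition}\label{p:descent}
If $\P$ is left free over $\R$ and has the Nielsen--Schreier property, then $\R$ has it too.
\end{Proposition}
\begin{proof}
Let $A=\P(X)$. By Theorem \ref{t:ns}, the trivial module $\kk$ has a free resolution of length at most one over $U_\P(A)$. By Lemma \ref{l:Ufree}, this resolution is also free over $U_\R(A)$, so $\Ho_2(U_\R(A))=0$. By left freeness, $\R(X)$ is a retract of the graded $\R$-algebra $A$. Hence $\Ho_2(U_\R(\R(X)))=0$, and Theorem \ref{t:ns} applies to $\R$.
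\end{proof}

We return to $\M=\bigvee_\R\P_i$. For a free $\M$-algebra $A$, put
\[K_i(A)=\ker\big(\Ho_1(U_\R(A))\to\Ho_1(U_{\P_i}(A))\big).\]

\begin{Theorem}\label{t:nscop}
The operad $\M$ has the Nielsen--Schreier property if and only if all the $\P_i$ have it and, for every free $\M$-algebra $A$, the sum of the subspaces $K_i(A)$ is direct.
\end{Theorem}
\begin{proof}
If $\M$ has the property, so do the $\P_i$, by Theorem \ref{t:normal} and Proposition \ref{p:descent}. We may therefore assume that the $\P_i$, and hence $\R$, have it.

Let $A$ be a free $\M$-algebra, and abbreviate $U_\M(A)$, $U_{\P_i}(A)$, $U_\R(A)$ to $U_\M$, $U_i$, $U_\R$. A structure of $A$-module over $\M$ is the same as a family of structures of $A$-module over the $\P_i$ which agree over $\R$. Thus $U_\M$ is the fibered coproduct of the $U_i$ over $U_\R$.

By Theorem \ref{t:normal}, $A$ is free over $\R$ and over each $\P_i$. So $U_i$ is left free over $U_\R$ by Lemma \ref{l:Ufree}, and $\Ho_2(U_i)=\Ho_2(U_\R)=0$ by Theorem \ref{t:ns}. In particular, the connecting map identifies $\Ho_2(U_i,U_\R)$ with $K_i(A)$. Theorem \ref{t:mv} now gives an exact sequence
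\[0\to\Ho_2(U_\M)\to\bigoplus_{i\in S}K_i(A)\to\Ho_1(U_\R),\]
whose last map is the sum. Hence $U_\M$ is free exactly when the sum is direct, and we conclude by Theorem \ref{t:ns}.
\end{proof}

For $\R=\I$ the spaces $K_i(A)$ vanish, so ordinary coproducts preserve the property. For $\R=\Lie$ their sum is always direct.

\begin{Theorem}\label{t:lie}
Let the $\P_i$ be left free over $\Lie$. Then $\bigvee_\Lie\P_i$ has the Nielsen--Schreier property if and only if all the $\P_i$ have it.
\end{Theorem}
\begin{proof}
Let $A=\M(X)$. It is the free Lie algebra on $\W(X)$. So $a\mapsto[a,-]$ identifies $A/[A,A]=\W(X)$ with $\Ho_1(U_\Lie(A))$. The sum of the $\W_i(X)$ is direct, so it suffices to show that $K_i(A)\subset\W_i(X)$.

Put $V=\V_i(X)$, so that $A=\P_i(V)$. Regrade $A$ by placing $V$ in weight $0$. This does not change the augmentation ideals of $U_\Lie(A)$ and $U_{\P_i}(A)$, so $K_i(A)$ is a graded subspace of
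\[A/[A,A]=V\oplus\X_i(V)=V\oplus\W_i(X).\]
Here $V$ is the part of weight zero and $\W_i(X)$ is the part of positive weight. For $0\neq v\in V$, the operator $[v,-]$ is non-zero in $U_{\P_i}(A)$, because $\Lie$ embeds in $\P_i$. It has weight one, so it does not lie in the square of the augmentation ideal. Hence $K_i(A)\cap V=0$, and $K_i(A)\subset\W_i(X)$.
\end{proof}

For other $\R$, the condition on the $K_i(A)$ can fail, even for binary Koszul operads.

\begin{Example}
Let $\R$ be the free operad on a binary operation $\mu$ without symmetry and a commutative binary operation $\nu$. Let $\P$ be obtained by adding binary operations $\alpha$, $\beta$ without symmetry and the relation
\[\mu(a,\nu(b,c))=\alpha(\beta(a,b),c)+\alpha(\beta(a,c),b).\]
This gives three shuffle relations with disjoint supports, one for each label of $a$. In every monomial, the root is $\mu$ or $\alpha$ and the other vertex is $\nu$ or $\beta$. There are no overlaps, so the relations form a Gr\"obner basis for every order, and $\P$ is Koszul.

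For an order which first compares the numbers of vertices $\alpha$, all leading terms have root $\alpha$, which is not a generator of $\R$. By \cite[Theorem 4]{DFree}, this implies that $\P$ is left free over $\R$. For the reverse graded path-lexicographic order, the leading terms are $\mu(1,\nu(2,3))$, $\alpha(\beta(2,3),1)$ and $\alpha(\beta(3,2),1)$. So $\P$ has the Nielsen--Schreier property by Corollary \ref{c:gb}.

Let $A$ be the free algebra over $\P\vee_\R\P$ on $b$ and $c$. Since $\R$ is a free operad, the operator $\mu(-,\nu(b,c))$ is non-zero in $\Ho_1(U_\R(A))$. By the relation, it lies in $K_1(A)\cap K_2(A)$. Hence $\P\vee_\R\P$ is Koszul but does not have the Nielsen--Schreier property.
\end{Example}

\begin{Remark}\label{r:right}
Right freeness can fail already for $\R=\I$, although the factors are then free on both sides. Let $\P$ be generated by a commutative binary operation $\nu$ all of whose composites vanish, and let $y$ be a binary operation. In the right $\P$-module $\P\vee\F(y)$, the element $\nu(y(a,b),c)$ is indecomposable, and it vanishes when $\nu$ is substituted for $c$. This cannot happen in a free right module.
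\end{Remark}

\section{Explicit generators for pre-Lie products}\label{s:gen}

Let $\M_n=\bigvee_\Lie^n\PL$, with $\M_0=\Lie$, and fix $0\leq n<m$. Dotsenko \cite{DFine} proved Chapoton's conjecture that $\PL\simeq\Lie\circ\F(\CycLie)$ as a left $\Lie$-module, where $\CycLie$ is the species of cyclic Lie elements. The case $m=n+1$ of the next corollary is another form of the last theorem of \cite{Laubie}.

\begin{Corollary}
Consider the free operad on $m$ copies of $\CycLie$, colored $1,\dots,m$. The left $\M_n$-module $\M_m$ is free on the subspecies spanned by the trivial tree and the trees whose root color is greater than $n$.
\end{Corollary}
\begin{proof}
Take for $\X_i$ the augmentation ideal of $\F(\CycLie)$. Cutting a tree into its maximal monochromatic subtrees identifies $\F(\CycLie^{\oplus m})$ with $\W$. Apply Corollary \ref{c:sub}.
\end{proof}

We now turn to the right module structure. Let $E$ be the species of sets, and $E_{\geq k}$ that of sets with at least $k$ elements.

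\begin{Definition}
Let $\Y_{m,n}$ be the species spanned by the rooted trees whose vertices carry disjoint sets covering the set of labels, subject to the following rules:
\begin{itemize}
\item a vertex with no label has one of $m-1$ colors and at least two children;
\item a vertex with one label has one of $m$ colors and at least one child;
\item a vertex with at least two labels has one of $m-n$ colors.
\end{itemize}
Equivalently, $\Y=\Y_{m,n}$ vanishes in arity $0$ and satisfies
\begin{equation}\label{e:Y}
\Y=(m-1)E_{\geq2}(\Y)+m\,\I\cdot E_{\geq1}(\Y)+(m-n)E_{\geq2}\cdot E(\Y).
\end{equation}
\end{Definition}

\begin{Proposition}
As a right $\M_n$-module, $\M_m$ is isomorphic to $(\I\oplus\Y_{m,n})\circ\M_n$.
\end{Proposition}
\begin{proof}
Each $\M_{k+1}$ is a free right $\M_k$-module, by \cite{DT} for $k=0$ and by \cite[Section 6]{Laubie} for $k\geq1$. So $\M_m$ is a free right module over $\cL=\M_n$. Since $\cL$ is $\I$ plus terms of higher arity, the map $-\circ\cL$ is injective on virtual linear species. It therefore suffices to prove the stated isomorphism as an identity of virtual linear species.

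For $k\geq1$, the description of $\M_k$ by Greg trees \cite[Section 5]{Laubie} gives $\M_k=\I\cdot E(\M_k)+(k-1)E_{\geq2}(\M_k)$, that is,
\[k\M_k+k-1=(\I+k-1)\cdot E(\M_k).\]
For $k=0$, this identity follows from the Poincar\'e--Birkhoff--Witt theorem. Write $\M_m=\cL+\Z$. Using the identity for $k=m$ and then for $k=n$, we get
\begin{align*}
m(\cL+\Z)+m-1&=(\I+m-1)\cdot E(\cL)\cdot E(\Z)\\
&=\big(m\cL+m-1+(m-n)E_{\geq2}(\cL)\big)\cdot E(\Z).
\end{align*}
After rearranging,
\[\Z=(m-1)E_{\geq2}(\Z)+m\,\cL\cdot E_{\geq1}(\Z)+(m-n)E_{\geq2}(\cL)\cdot E(\Z).\]
This equation determines $\Z$ by induction on the arity. By \eqref{e:Y}, it is also satisfied by $\Y_{m,n}\circ\cL$. Hence $\M_m=(\I+\Y_{m,n})\circ\cL$.
\end{proof}

For $(m,n)=(1,0)$, another description of the generators is due to Dotsenko and Flynn-Connolly \cite{DFC}. For $(m,n)=(2,1)$, the generators have dimensions $1,1,7,66$ in arities $1$ to $4$.

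\end{document}
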